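\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\sz}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

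\begin{document}
\title[Spreading models and asymptotic type]{Spreading models, asymptotic type and coarse Lipschitz embeddings into reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reflexive Banach space all of whose spreading models are uniformly equivalent to the canonical basis of $c_0$, and into which every superreflexive space with an unconditional basis, in particular $\ell_2$, coarse Lipschitz embeds. Its asymptotic models satisfy upper $\ell_p$-estimates for every finite $p$. Thus Ribe's theorem on coarse Lipschitz embeddings has no analogue for spreading models or asymptotic models of reflexive spaces. In the positive direction, we extend the Kalton--Randrianarivony obstruction from asymptotic smoothness to asymptotic Rademacher type: if $X$ coarse Lipschitz embeds into a reflexive space of asymptotic type $p$, then the asymptotic models of $X$ satisfy upper $\ell_p$-estimates.
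\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The nonlinear theory of Banach spaces owes much of its shape to Ribe's discovery \cite{Ribe} that the large-scale geometry of a space remembers its finite-dimensional subspaces. Recall that $g\colon X\to Y$ is a \emph{coarse Lipschitz embedding} if, after multiplying $g$ by a scalar, there are constants $\Lambda\geq 1$ and $C\geq 0$ with
\begin{equation}\label{CL}
\n{x-x'}-C\leq\n{g(x)-g(x')}\leq\Lambda\n{x-x'}+C\quad\mbox{for all }x,x'\in X.
\end{equation}
If such a map exists, then $X$ is crudely finitely representable in $Y$ (see \cite[Chapter~10]{BeL}). Hence $X$ inherits the Rademacher type, the cotype and every other isomorphic local property of $Y$.

A central aim of the asymptotic theory, surveyed in \cite{BLbook}, is to find counterparts of this principle. Asymptotic information comes at three levels. Weakly null sequences generate the spreading models of Brunel and Sucheston \cite{BS}, arrays generate the asymptotic models of Halbeisen and Odell \cite{HO}, and trees generate the asymptotic structure of Maurey, Milman and Tomczak-Jaegermann \cite{MMT}. The Szlenk power type belongs to the third level, as do the asymptotic type and cotype introduced by Causey, Draga and Kochanek \cite{CDK}. Since $c_0$ contains a bi-Lipschitz copy of every separable metric space \cite{Ah}, one usually assumes that the target space is reflexive.

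Several basic theorems of the subject pass from the third level in the target to the first level in the domain. The concentration inequality of Kalton and Randrianarivony \cite{KR} shows that if $X$ coarse Lipschitz embeds into a reflexive $p$-asymptotically uniformly smooth space, then the sum of $k$ basis vectors in a spreading model of $X$ has norm $\mathrm{O}(k^{1/p})$. Braga \cite{Braga} applied it to Banach--Saks properties, and Kalton \cite{Kalton} obtained lower estimates for asymptotically uniformly convex targets. Baudier, Lancien and Schlumprecht \cite{BLS} proved that a space which coarsely embeds into Tsirelson's original space $T^\ast$ is reflexive and has only $c_0$ spreading models. This gave the first infinite-dimensional Banach space without a coarse copy of $\ell_2$. Together with Motakis \cite{BLMS1}, they showed that the class of reflexive asymptotic-$c_0$ spaces is closed under coarse embeddings. Here the return to the third level is made possible by a theorem of Freeman, Odell, Sari and Zheng \cite{FOSZ} which is special to $c_0$. The larger class of spaces with only $c_0$ spreading models was singled out for study in \cite{BLMS2}.

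These results leave the question whether the first two levels are themselves inherited from a reflexive target, as Ribe's theorem would suggest. We show that they are not, even when the spreading models of the target are as small as possible. The following is our main result; its proof occupies Sections~\ref{S:trees} and \ref{S:emb}.

\begin{theorem}\label{main}
There is a reflexive Banach space $\YY$ with an unconditional basis such that:
\begin{enumerate}[{\rm (i)}]
\item every spreading model of $\YY$ is $22$-equivalent to the canonical basis of $c_0$;
\item for every $1\leq p<\infty$, the asymptotic models of $\YY$ are uniformly dominated by the canonical basis of $\ell_p$;
\item every superreflexive space with an unconditional basis coarse Lipschitz embeds into $\YY$, and so does every $\ell_p$-sum of a sequence of finite-dimensional spaces, $1<p<\infty$.
\end{enumerate}
\end{theorem}

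In particular, $\YY$ contains coarse Lipschitz copies of $\ell_p$ and $L_p$ for all $1<p<\infty$. To our knowledge, it was not known whether $\ell_2$ admits even a coarse embedding into a reflexive space with only $c_0$ spreading models. Clause (ii) is optimal, since it cannot hold for $p=\infty$ (see Remark~\ref{optimal}).

Recall that a space has the \emph{$p$-Banach--Saks property} if every weakly null sequence has a subsequence $(x_n)$ with $\n{x_{n_1}+\ldots+x_{n_k}}=\mathrm{O}(k^{1/p})$ uniformly in $k\leq n_1<\ldots<n_k$. The next statement is immediate from Theorem~\ref{main}.

\begin{corollary}
The class of reflexive spaces with only $c_0$ spreading models is not closed under coarse Lipschitz embeddings, and hence not under coarse embeddings. Moreover, there is no pair $p,r\in(1,\infty)$ such that the $p$-Banach--Saks property of a reflexive space forces the $r$-Banach--Saks property on all spaces which coarse Lipschitz embed into it.
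\end{corollary}

Ribe's example \cite{Ribe2} shows that the qualitative Banach--Saks property is not preserved ({\it cf.} \cite{Braga}). There, however, the embedded space $\ell_1$ is a limit of spaces $\ell_{p_n}$ which lie linearly in the target. No such approximation takes place in $\YY$.

So a hypothesis on trees cannot be traded for one on sequences or arrays. It can, however, be weakened by inserting random signs. The asymptotic type of \cite{CDK} controls only Rademacher averages along the branches of weakly null trees, and we prove that this is enough. The following result is contained in Corollary~\ref{transfer}.

\begin{theorem}\label{second}
Let $1<p<\infty$ and let $Y$ be a reflexive space of asymptotic type $p$. If a Banach space $X$ coarse Lipschitz embeds into $Y$, then $X$ is reflexive and its asymptotic models are uniformly dominated by the canonical basis of $\ell_p$.
\end{theorem}

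Let us describe the idea behind Theorem~\ref{main}. The coordinates of the target are indexed by finite `histories', and the image of a vector $x$ is supported on those histories which approximate $x$ on every window ending at their last term. Such a map is Lipschitz for a Morrey-type norm, thanks to the Hardy--Littlewood maximal inequality. Additional seminorms ensure that far terms of a bounded sequence essentially cannot refer to the intermediate past. Consequently, one history can detect many terms of a sparse subsequence only if its mass grows geometrically, and this gives the $c_0$-estimate. The additional seminorms are merely bounded on the image of a ball, but we give them weights so small that they do not affect large distances.

\section{Arrays and Tsirelson sums}\label{S:arrays}
All spaces are real. Intervals are intervals of $\N$, and $A<B$ means $\max A<\min B$. A sequence $(e_j)$ is an \emph{asymptotic model} of $X$ if there are normalized weakly null sequences $(x^j_n)_{n=1}^\infty$ in $X$, $j\in\N$, such that for all $k$ and all scalars $(a_j)_{j=1}^k$,
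$$
\Bigl\|\sum_{j=1}^k a_jx^j_{n_j}\Bigr\|\longrightarrow\Bigl\|\sum_{j=1}^k a_je_j\Bigr\|\quad\mbox{as }n_1\to\infty,\ n_1<\ldots<n_k.
$$
It is a \emph{spreading model} if the sequences $(x^j_n)_n$ do not depend on $j$. In a reflexive space all normalized basic sequences are weakly null, so this is the usual notion there.

We denote by $(v_i)$ the canonical basis of $T^\ast$, the dual of the Figiel--Johnson space $T$ \cite{Ts,FJ}. We need three standard facts.
\begin{enumerate}[(T1)]
\item $T^\ast$ is reflexive and $(v_i)$ is normalized and $1$-unconditional. Hence the unit ball is closed under coordinatewise limits, and a sequence of successive vectors with bounded partial sums is norm null.
\item If $u_1,\ldots,u_k$ are successive and supported in $[k,\infty)$, then $\n{\sum_j u_j}\leq 2\max_j\n{u_j}$.
\item For each $1\leq p<\infty$ there is $\kappa_p\geq 1$ such that
$\n{(\sum_j|u_j|^p)^{1/p}}\leq\kappa_p(\sum_j\n{u_j}^p)^{1/p}$ for all finite families $(u_j)\subset T^\ast$.
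\end{enumerate}
For (T3), recall that the $2$-convexification of $T$ is a weak Hilbert space and so has cotype $2+\e$ for every $\e>0$ (see \cite{Pisier}). Thus $T$ satisfies a lower $s$-estimate for every $s>1$, and (T3) follows from \cite[1.f.5 and 1.f.7]{LT}. We put $\kappa_\infty=1$.

Fix a free ultrafilter $\U$ on $\N$. In this section and in Section~\ref{S:trees}, limits in the variables $n,n_1,\ldots,n_k$ are taken along $\U$. A statement holds for \emph{almost every} $(n_1,\ldots,n_k)$ if it holds whenever each $n_j$ is chosen from a suitable member of $\U$, which may depend on $n_1,\ldots,n_{j-1}$.

\begin{definition}
An \emph{array} is a finite family $\by=((y^j_n)_{n=1}^\infty)_{j=1}^k$ of bounded sequences in a normed space, called its \emph{rows}. For a continuous seminorm $N$ we set
$$
N[\by]=\lim_{n_1}\ldots\lim_{n_k}N\Bigl(\sum_{j=1}^k y^j_{n_j}\Bigr)\quad\mbox{and}\quad N[\by]_p=\Bigl\|\bigl(\lim_n N(y^j_n)\bigr)_{j=1}^k\Bigr\|_{\ell_p^k}.
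$$
We say that $p$ is \emph{allowed} for $\by$ if either $1\leq p<\infty$, or $p=\infty$ and all rows of $\by$ are equal.
\end{definition}

This convention lets us treat clauses (i) and (ii) of Theorem~\ref{main} together. The next lemma is a variant of the results on unconditional sums in \cite[Section~2]{BLMS2}.

\begin{lemma}\label{sums}
Let $N_1,N_2,\ldots$ be seminorms such that $N(y)=\n{\sum_q N_q(y)v_q}_{T^\ast}$ is a continuous seminorm. Let $p$ be allowed for an array $\by$. If $N_q[\by]\leq CN_q[\by]_p$ for every $q$, then
$$
N[\by]\leq(C\kappa_p+2)N[\by]_p.
$$
\end{lemma}
\begin{proof}
Put $u^j_n=\sum_qN_q(y^j_n)v_q$ and let $u^j$ be the coordinatewise limit of $(u^j_n)_n$. By (T1), $u^j\in T^\ast$ and $\n{u^j}\leq\lim_nN(y^j_n)$. Given $\e>0$, choose $Q\geq k$ so that the restriction of each $u^j$ to $(Q,\infty)$ has norm less than $\e$. By the hypothesis and (T3), or by the equality of the rows if $p=\infty$, the coordinates $q\leq Q$ contribute to $N[\by]$ at most
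$$
\Bigl\|\sum_{q\leq Q}N_q[\by]v_q\Bigr\|\leq C\kappa_pN[\by]_p.
$$
For almost every $(n_1,\ldots,n_k)$ we can choose recursively $Q=Q_0<Q_1<\ldots<Q_k$ so that the restrictions of $u^j_{n_j}$ to $(Q,Q_{j-1}]$ and to $(Q_j,\infty)$ both have norm less than $\e$. By (T2), the restriction of $\sum_ju^j_{n_j}$ to $(Q,\infty)$ then has norm at most $2\max_jN(y^j_{n_j})+2k\e$. This bounds the contribution of the coordinates $q>Q$. It remains to pass to the iterated limit and let $\e\to0$.
\end{proof}

\section{Asymptotic type and concentration}\label{S:type}
Throughout this section $1<p<\infty$, and $(\e_i)$ and $(\delta_i)$ denote independent Rademacher sequences. We use the tree description of asymptotic type from \cite[Lemma~6.2]{CDK}. A space $Y$ has \emph{asymptotic type $p$ with constant $\tau$} if for every $k$, every directed set $D$, every weakly null tree $(x_t)_{t\in D^{\leq k}\setminus\{\varnothing\}}$ in the unit ball of $Y$ and all scalars $(a_i)_{i=1}^k$,
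\begin{equation}\label{type}
\inf_{t\in D^k}\Bigl(\E\Bigl\|\sum_{i=1}^k\e_ia_ix_{t|_i}\Bigr\|^p\Bigr)^{1/p}\leq\tau\n{(a_i)_{i=1}^k}_{\ell_p^k}.
\end{equation}
Here a tree is weakly null if the immediate successors of each $t\in D^{\leq k-1}$ form a weakly null net.

For infinite $M\subset\N$, let $[M]^k$ be the set of increasing $k$-tuples $\bar n=(n_1,\ldots,n_k)$ from $M$. For a bounded map $f\colon[\N]^k\to Y$ and $B\subset\{1,\ldots,k\}$, put
$$
\omega_f(B)=\sup\bigl\{\n{f(\bar n)-f(\bar m)}\colon n_i=m_i\mbox{ for all }i\notin B\bigr\}.
$$
Let $B_\theta$ be the random subset of $\{1,\ldots,k\}$ which contains each point independently with probability $\theta$. The proof below starts from the decomposition by weak limits used in \cite{KR}. Resampling a random set of coordinates is in the spirit of the semigroup proofs of Enflo type inequalities ({\it cf.} \cite{IHV}).

\begin{theorem}\label{conc}
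Let $Y$ be a reflexive space of asymptotic type $p$ with constant $\tau$, let $f\colon[\N]^k\to Y$ be bounded, and put $L_i=\omega_f(\{i\})$. Then for every $0<\theta\leq\frac12$,
$$
\inf_M\,\diam f([M]^k)\leq 2\,\E\,\omega_f(B_\theta)+4\tau\theta^{\frac1p-1}\Bigl(\sum_{i=1}^kL_i^p\Bigr)^{1/p},
$$
where the infimum is taken over all infinite sets $M\subset\N$.
\end{theorem}
\begin{proof}
By reflexivity and diagonalization, there are an infinite set $M$ and maps $f_i\colon[M]^i\to Y$, $0\leq i\leq k$, such that $f_k=f$ and $f_i(\bar n,m)\to f_{i-1}(\bar n)$ weakly as $m\to\infty$ in $M$. Put
$$
d_i(\bar n)=f_i(n_1,\ldots,n_i)-f_{i-1}(n_1,\ldots,n_{i-1}).
$$
Then $f-f_0=\sum_id_i$, and $\n{d_i}\leq L_i$ by weak lower semicontinuity of the norm. Fix $\eta>0$. By Ramsey's theorem we may assume that $\Delta\leq\n{f-f_0}\leq\Delta+\eta$ on $[M]^k$ for some $\Delta$.

Call $\bar n,\bar n'\in[M]^k$ \emph{aligned} if $\max\{n_i,n_i'\}<\min\{n_{i+1},n_{i+1}'\}$ for all $i<k$. In this case let $\bar n^B$ be obtained from $\bar n$ by replacing $n_i$ with $n_i'$ for $i\in B$. For $A\subset\{1,\ldots,k\}$ and $\delta\in\{\pm1\}^A$ write $B(\delta)=\{i\in A\colon\delta_i=-1\}$, and define
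$$
x_i^A(\bar n,\bar n')=\E_\delta\,\delta_id_i(\bar n^{B(\delta)})\quad\mbox{for }i\in A.
$$
This vector has norm at most $L_i$ and depends only on the first $i$ coordinates of $\bar n$ and $\bar n'$. It tends weakly to zero when $n_i,n_i'\to\infty$ and the earlier coordinates are fixed.

Fix $A$ and prescribe, for each $i$, one of the relations $n_i<n_i'$, $n_i=n_i'$, $n_i>n_i'$. Aligned pairs of this pattern correspond to increasing tuples of a fixed length. Within any infinite subset of $M$ they give rise to a weakly null tree, with zeros at the levels $i\notin A$, to which \eqref{type} applies. Thus, using Ramsey's theorem once for each $A$ and each pattern, we may assume that
\begin{equation}\label{good}
\E_\e\Bigl\|\sum_{i\in A}\e_ix_i^A(\bar n,\bar n')\Bigr\|\leq\tau\Bigl(\sum_{i\in A}L_i^p\Bigr)^{1/p}+\eta
\end{equation}
for all $A$ and all aligned $\bar n,\bar n'\in[M]^k$.

Applying Mazur's theorem in finite powers of $Y$, choose recursively finite sets $S_1<\ldots<S_k$ in $M$ and probabilities $\mu_i$ on $S_i$ such that
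$$
\Bigl\|\int d_i(n_1,\ldots,n_{i-1},m)\,\mathrm{d}\mu_i(m)\Bigr\|\leq\eta\quad\mbox{whenever }n_j\in S_j\mbox{ for }j<i.
$$
Let $\bar n$ and $\bar n'$ be independent with law $\mu_1\otimes\ldots\otimes\mu_k$. Let $y^\ast_{\bar n}$ be a functional of norm at most one which norms $f(\bar n)-f_0$, and put $\gamma_i(B)=\E\,y^\ast_{\bar n}(d_i(\bar n^B))$. Integrating first in $n_i'$, we see that $|\gamma_i(B)|\leq\eta$ for $i\in B$. Therefore
\begin{equation}\label{gamma}
\sum_{i\notin B}\gamma_i(B)\geq\E\,y^\ast_{\bar n}\bigl(f(\bar n^B)-f_0\bigr)-k\eta\geq\Delta-\omega_f(B)-k\eta.
\end{equation}

For $\e,\delta\in\{\pm1\}^A$, the pair $(\bar n^{B(\e)},\bar n^{B(\delta)})$ has the same law as $(\bar n,\bar n^{B(\e\delta)})$. Hence, testing the sum in \eqref{good} against the functional attached to $\bar n^{B(\e)}$ and taking expectations, we get
$$
\tau\Bigl(\sum_{i\in A}L_i^p\Bigr)^{1/p}+\eta\geq\E_\delta\sum_{i\in A}\delta_i\gamma_i(B(\delta))\geq\E_\delta\sum_{i\in A\setminus B(\delta)}\gamma_i(B(\delta))-k\eta.
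$$
Now let $A$ be random with the law of $B_{2\theta}$. Then $B=B(\delta)$ has the law of $B_\theta$ and, conditionally on $B$, each $i\notin B$ lies in $A$ with probability $\theta/(1-\theta)$. Jensen's inequality and \eqref{gamma} yield
$$
\tau(2\theta)^{1/p}\Bigl(\sum_{i=1}^kL_i^p\Bigr)^{1/p}+(k+1)\eta\geq\frac{\theta}{1-\theta}\bigl(\Delta-\E\,\omega_f(B_\theta)-k\eta\bigr).
$$
Since $\diam f([M]^k)\leq2(\Delta+\eta)$ and $\eta$ was arbitrary, the proof is complete.
\end{proof}

\begin{corollary}\label{transfer}
Let $Y$ be a reflexive space of asymptotic type $p$ with constant $\tau$.
\begin{enumerate}[{\rm (i)}]
\item If $f\colon[\N]^k\to Y$ is Lipschitz for the Hamming metric $|\{i\colon n_i\neq m_i\}|$, then
$$
\inf_M\,\diam f([M]^k)\leq(1+8\tau)\,k^{\frac{p}{2p-1}}\Lip(f).
$$
\item If $g\colon X\to Y$ satisfies \eqref{CL}, then $X$ is reflexive and every asymptotic model $(e_i)$ of $X$ satisfies $\n{\sum_ia_ie_i}\leq2\tau(8\Lambda)^p\n{(a_i)}_{\ell_p}$.
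\end{enumerate}
\end{corollary}
\begin{proof}
(i) We have $\omega_f(B)\leq|B|\Lip(f)$. Apply Theorem~\ref{conc} with $\theta=\frac12k^{-(p-1)/(2p-1)}$.

(ii) If $X$ is not reflexive, James' theorem \cite{James} provides a sequence $(x_n)$ in its unit ball such that the convex hulls of $\{x_n\colon n\leq l\}$ and $\{x_n\colon n>l\}$ are at distance at least $\frac12$ for every $l$. The map $\bar n\mapsto g(\sum_{i=1}^kx_{n_i})$ is $(2\Lambda+C)$-Lipschitz, and the image of each $[M]^k$ has diameter at least $k/2-C$. This contradicts (i) for large $k$.

Now let $(x^i_n)$ generate $(e_i)$ and fix $k$. Let $\Gamma$ be the maximum of $\n{\sum_{i=1}^ka_ie_i}$ over the unit sphere of $\ell_p^k$, and let it be attained at $(a_i)_{i=1}^k$. Given $\eta>0$, take $\lambda>C/\eta$ and put
$$
f(\bar n)=\lambda^{-1}g\Bigl(\lambda\sum_{i=1}^ka_ix^i_{n_i}\Bigr).
$$
Then $L_i\leq2\Lambda|a_i|+\eta$. After discarding finitely many $n$, the maximality of $\Gamma$ gives
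$$
\omega_f(B)\leq2\Lambda\Gamma\Bigl(\sum_{i\in B}|a_i|^p\Bigr)^{1/p}+2\eta\quad\mbox{for every }B.
$$
Since the rows are weakly null, we also have $\diam f([M]^k)\geq\Gamma-\eta$ for every infinite $M$. Applying Theorem~\ref{conc} and letting $\eta\to0$, we obtain
$$
\Gamma\leq4\Lambda\Gamma\theta^{1/p}+8\Lambda\tau\theta^{\frac1p-1}.
$$
The choice $\theta=(8\Lambda)^{-p}$ gives $\Gamma\leq2\tau(8\Lambda)^p$.
\end{proof}

\section{Tree spaces with $c_0$ spreading models}\label{S:trees}
We now construct the building blocks of $\YY$. Fix $m,\nu\in\N$ and put
$$
r=1+\frac1m,\quad K=2^m,\quad R=2^\nu,\quad G_l=2^{-l}R^{-1}\Z\quad\mbox{for }l\in\N.
$$
Note that $K^{r-1}=2$. Let $\psi(u)=\max\{u^{r-1},u^r\}$ for $u\geq0$, so that
\begin{equation}\label{psi}
\psi(\theta u)\leq\theta^{r-1}\psi(u)\quad\mbox{for }0\leq\theta\leq1.
\end{equation}

\begin{definition}
A \emph{node} of \emph{length} $|t|=i\geq1$ is a sequence $t=(z_l,w_l)_{l=1}^i$ with
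$$
z_l\in G_l\cap[-R,R],\quad w_l\in G_l\cap[0,1]\quad\mbox{and}\quad w_iz_i\neq0.
$$
We set $z_l=w_l=0$ for $l>i$ and write $t=(z,w)$. The set of nodes is denoted by $\cN$. For $A\subset\N$ we put
$$
\sz{t}_A=\Bigl(\sum_{l\in A}|w_lz_l|^r\Bigr)^{1/r}.
$$
\end{definition}

There are finitely many nodes of each length. The initial segment $t|_l$ is a node whenever $w_lz_l\neq0$, and in this case $|w_lz_l|\geq4^{-l}R^{-2}$. For $y\in c_{00}(\cN)$, a node $t$ and a finite interval $I$, let
$$
\sigma_{t,I}(y)=\sum_{l\in I,\ w_lz_l\neq0}|w_lz_l|^r\,|y(t|_l)|.
$$
We define $\rho(y)$ to be the least constant such that
$$
\sigma_{t,I}(y)\leq\psi(\sz{t}_I)\,\rho(y)\quad\mbox{for all }t\mbox{ and }I.
$$
Then $\rho$ is a norm and $\rho(y)\leq\max_t|y(t)|$.

\begin{definition}
For a nonempty finite interval $A$ let $\cN_0(A)=\{t\in\cN\colon|t|\in A\}$ and
$$
\cN_q(A)=\bigl\{t\in\cN\colon\sz{t}_A\geq1/q\ \mbox{ and }\ \sz{t}_{[\min A,\infty)}\leq K\sz{t}_A\bigr\}\quad\mbox{for }q\in\N.
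$$
For $q\geq0$ and an interval $J$ we put $\rho_{q,A}(y)=\rho(\one_{\cN_q(A)}y)$ and
$$
N_q^J(y)=\sup\Bigl\|\sum_i\rho_{q,A_i}(y)v_{\min A_i}\Bigr\|_{T^\ast},
$$
the supremum being taken over all finite families $A_1<A_2<\ldots$ of finite intervals contained in $J$. We write $N_q=N_q^{\N}$ and $N_q^\varnothing=0$. Finally, with $\eta_q=2^{-q-3}(q+1)^{-1}R^{-2}$, let
$$
U(y)=\rho(y)v_1+\sum_{q=0}^\infty\eta_qN_q(y)v_{q+2},
$$
and let $Y_{m,\nu}$ be the completion of $c_{00}(\cN)$ under the norm $N(y)=\n{U(y)}_{T^\ast}$.
\end{definition}

Every node in $\cN_q(A)$ has length at least $\min A$. So if $y$ is supported on nodes of length at most $b$, then $N_q(y)\leq b\rho(y)$, and $N(y)$ is finite. All the seminorms above are monotone in $|y|$. Hence the unit vectors form a $1$-unconditional basis of $Y_{m,\nu}$, which we order by length. The seminorm $N_0$ is modelled on the spaces $Z^V$ of \cite{OSZ} and serves to ensure reflexivity. For $q\geq1$, the seminorm $N_q$ counts the intervals to which the histories in the support of $y$ refer.

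\begin{lemma}\label{forget}
Let $(y_n)\subset c_{00}(\cN)$ be $N$-bounded, let $q\geq0$ and $\e>0$. For all sufficiently large $c$ we have
\begin{equation}\label{goodcut}
\lim_nN_q^{(c,b]}(y_n)<\e\quad\mbox{for every }b\geq c.
\end{equation}
\end{lemma}
\begin{proof}
Otherwise there are finite intervals $J_1<J_2<\ldots$ with $\lim_nN_q^{J_i}(y_n)\geq\e$. There are finitely many families of intervals in $J_i$, so one of them, say $\mathcal{A}_i$, attains $N_q^{J_i}(y_n)$ for almost every $n$. The vectors
$$
u_i=\sum_{A\in\mathcal{A}_i}\bigl(\lim_n\rho_{q,A}(y_n)\bigr)v_{\min A}
$$
are successive and have norm at least $\e$, while their partial sums are bounded by $\sup_nN_q(y_n)<\infty$. This contradicts (T1).
\end{proof}

By a \emph{block array} we mean an $N$-bounded array in $c_{00}(\cN)$ such that, in each row, the least length of a node in the support of $y^j_n$ tends to infinity with $n$. The following estimate is the heart of the construction.

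\begin{proposition}\label{key}
If $\by$ is a block array and $p$ is allowed for $\by$, then $N[\by]\leq20\kappa_p^2N[\by]_p$.
\end{proposition}
\begin{proof}
Let $\by$ have $k$ rows. Fix $q\geq0$ and $\e>0$. Call an integer $c$ \emph{$q'$-good} if \eqref{goodcut} holds, with $q'$ in place of $q$, for every row of $\by$. Put $q_0=q$ and pick a $q_0$-good integer $c_0\geq k$.

Suppose that $1\leq j\leq k$ and that $q_h$ and $q_h$-good integers $c_h$ have been chosen for $h<j$. For almost every $n_j$, the vector $y_j=y^j_{n_j}$ is supported on nodes of length greater than $c_{j-1}$ and satisfies
\begin{equation}\label{generic}
N_{q_h}^{(c_h,c_{j-1}]}(y_j)<\e\quad\mbox{for }0\leq h<j.
\end{equation}
Given such an $n_j$, let $b_j>c_{j-1}$ bound the lengths of the nodes in the support of $y_j$, and put $\beta_j=4^{-b_j}R^{-2}$. Choose $q_j\in\N$ so large that
\begin{equation}\label{qj}
k\Bigl(\frac{K}{q_j\beta_j}\Bigr)^{r-1}\leq1,
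\end{equation}
and then choose a $q_j$-good integer $c_j\geq b_j$. This recursion can be carried out for almost every $(n_1,\ldots,n_k)$. Put $y=y_1+\ldots+y_k$.

We {\it claim} that for every set $\mathcal{B}\subset\cN$,
\begin{equation}\label{claim}
\rho(\one_{\mathcal{B}}y)\leq4\max_j\rho(\one_{\mathcal{B}}y_j)+k\e.
\end{equation}
Write $y_j'=\one_{\mathcal{B}}y_j$ and $H=\max_j\rho(y_j')$. Fix a node $t=(z,w)$ and an interval $I$ with $\sigma_{t,I}(\one_{\mathcal{B}}y)\neq0$, and put $u=\sz{t}_I$. Replacing $t$ by an initial segment, we may assume that $|t|\in I$. Let $h\geq 1$ be the least index with $\sigma_{t,I}(y_h')\neq0$. This term is at most $\psi(u)H$.

The interval $I$ contains some $l\leq b_h$ with $w_lz_l\neq0$. It follows that $u\geq\beta_h$ and $(c_h,|t|]\subset I$. Hence the numbers $u_j=\sz{t}_{(c_h,c_j]}$ satisfy $0=u_h\leq\ldots\leq u_k\leq u$, and by \eqref{psi},
\begin{equation}\label{piece}
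\sigma_{t,I}(y_j')\leq\sigma_{t,(c_h,c_j]}(y_j')\leq\Bigl(\frac{u_j}{u}\Bigr)^{r-1}\psi(u)H\quad\mbox{for }j>h.
\end{equation}
We divide the indices $j>h$ into three groups.
\begin{enumerate}[(a)]
\item $u_j>Ku_{j-1}$. From one index of this group to the next, $u_j$ grows by a factor of at least $K$. Since $K^{r-1}=2$, inequality \eqref{piece} shows that the group contributes at most $2\psi(u)H$.
\item $u_j\leq Ku_{j-1}$ and $u_{j-1}<1/q_h$. Here $u_j/u\leq K/(q_h\beta_h)$. By \eqref{qj} and \eqref{piece}, the group contributes at most $\psi(u)H$.
\item $u_j\leq Ku_{j-1}$ and $u_{j-1}\geq1/q_h$. Let $A=(c_h,c_{j-1}]$. Every node $t|_l$ with $c_{j-1}<l\leq c_j$ satisfies $\sz{t|_l}_A=u_{j-1}$ and $\sz{t|_l}_{[\min A,\infty)}\leq u_j$, so it belongs to $\cN_{q_h}(A)$. By \eqref{generic},
$$
\sigma_{t,I}(y_j')\leq\psi(u)\rho_{q_h,A}(y_j)\leq\psi(u)\e.
$$
\end{enumerate}
Adding up, we get $\sigma_{t,I}(\one_{\mathcal{B}}y)\leq\psi(u)(4H+k\e)$, which proves \eqref{claim}.

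Passing to the iterated limit in \eqref{claim} and using that $\e$ was arbitrary, we obtain
\begin{equation}\label{rhoest}
\rho[\by]\leq4\rho[\by]_\infty\quad\mbox{and}\quad\rho_{q,A}[\by]\leq4\rho_{q,A}[\by]_\infty\quad\mbox{for every }A.
\end{equation}
For any $c$ there are only finitely many families of intervals in $[1,c]$. So \eqref{rhoest} and (T3), or the equality of the rows if $p=\infty$, give
\begin{equation}\label{head}
N_q^{[1,c]}[\by]\leq4\kappa_pN_q[\by]_p\quad\mbox{for every }c.
\end{equation}

We return to the vector $y$ and estimate $N_q(y)$. Put $H_q=\max_jN_q(y_j)$ and consider any family of successive intervals. Those contained in $[1,c_0]$ contribute at most $N_q^{[1,c_0]}(y)$, and those contained in $(c_k,\infty)$ contribute nothing.

Next, consider the intervals contained in $J_j=(c_{j-1},c_j]$. We have $N_q^{J_j}(y_i)=0$ for $i<j$, and $N_q^{J_j}(y_i)<\e$ for $i>j$ by \eqref{generic} with $h=0$. So these intervals produce a vector supported in $J_j$ of norm at most $H_q+k\e$. By (T2), the sum of these $k$ vectors has norm at most $2(H_q+k\e)$.

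Each remaining interval contains both $c_j$ and $c_j+1$ for some $0\leq j\leq k$. At most one of them contains $c_0$. The others are at most $k$ in number and start after $c_0$. By \eqref{claim}, each has $\rho_{q,A}(y)\leq4H_q+k\e$. By (T2), together they contribute at most $3(4H_q+k\e)$. Consequently,
$$
N_q(y)\leq N_q^{[1,c_0]}(y)+14H_q+5k\e.
$$
The integer $c_0$ does not depend on $n_1,\ldots,n_k$. Taking the iterated limit, using \eqref{head} and letting $\e\to0$, we get $N_q[\by]\leq18\kappa_pN_q[\by]_p$. This holds for every $q$, so the assertion follows from \eqref{rhoest} and Lemma~\ref{sums}.
\end{proof}

\begin{proposition}\label{reflexive}
The space $Y_{m,\nu}$ is reflexive, and the estimate of Proposition~\ref{key} holds for all arrays in $Y_{m,\nu}$ with weakly null rows.
\end{proposition}
\begin{proof}
Since there are finitely many nodes of each length, an array with weakly null rows differs from a block array by norm null sequences. This proves the second assertion.

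By James' theorem on unconditional bases, it remains to show that no normalized block sequence $(y_i)$ is equivalent to the canonical basis of $\ell_1$ or of $c_0$. The first case is excluded by Proposition~\ref{key} with $p=\infty$. Suppose that the partial sums $s_n=\sum_{i\leq n}y_i$ are bounded. We may assume that the lengths of the nodes in the support of $y_i$ lie in intervals $A_1<A_2<\ldots$ Then
$$
\Bigl\|\sum_{i\leq n}\rho(y_i)v_{\min A_i}\Bigr\|\leq N_0(s_n),
$$
so $\rho(y_i)\to0$ by (T1).

Given $q\geq0$ and $\e>0$, apply Lemma~\ref{forget} to $(s_n)$. Since $|y_i|\leq|s_n|$ for $n\geq i$, we obtain $c$ such that $N_q^{(c,b]}(y_i)<\e$ for all $i$ and $b$. Hence $N_q(y_i)\leq c\rho(y_i)+\e$, and it follows that $N_q(y_i)\to0$. Thus $U(y_i)\to0$ coordinatewise. By (T1), the vectors $U(s_n)$ increase to an element of $T^\ast$, and this element dominates every $U(y_i)$. Therefore $N(y_i)\to0$, a contradiction.
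\end{proof}

\section{The embedding}\label{S:emb}
We enumerate the pairs $(m,\nu)\in\N^2$ in any order and define
$$
\YY=\Bigl(\R\oplus\bigoplus_{m,\nu}\ell_\infty^{\nu+1}(Y_{m,\nu})\Bigr)_{T^\ast}.
$$
In this section we embed into $\YY$ every space from the following class. We identify vectors with their coefficient sequences and write $P_A$ for the coordinate projection onto $A\subset\N$.

\begin{definition}\label{class}
A Banach space $X$ with a normalized $1$-unconditional basis is of \emph{class} $\mathcal{C}_m$ if it is $r$-convex with constant one for $r=1+1/m$, and there is $\kappa\geq1$ such that
\begin{equation}\label{lower}
\Bigl\|\sum_i\n{P_{A_i}x}v_{\min A_i}\Bigr\|_{T^\ast}\leq\kappa\n{x}
\end{equation}
for all $x\in X$ and all finite families $A_1<A_2<\ldots$ of finite intervals.
\end{definition}

\begin{lemma}\label{examples}
Each space listed in Theorem~\ref{main}{\rm (iii)} embeds linearly into a space of class $\mathcal{C}_m$ for some $m$.
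\end{lemma}
\begin{proof}
A superreflexive space with an unconditional basis can be renormed so that the basis is $1$-unconditional, $r$-convex and $s$-concave with constants one, for some $1<r\leq s<\infty$ (see \cite[1.d.8, 1.f.7 and 1.f.12]{LT}). We may normalize the basis and decrease $r$ to the form $1+1/m$. By (T3), the left-hand side of \eqref{lower} is at most $\kappa_s(\sum_i\n{P_{A_i}x}^s)^{1/s}\leq\kappa_s\n{x}$.

An $\ell_p$-sum of finite-dimensional spaces embeds into $(\bigoplus_n\ell_\infty^n)_{\ell_p}$, whose natural basis is $p$-convex with constant one. Let $x^{(n)}$ be the $n$th component of $x$. At most $n$ of the intervals $A_i$ lie within the $n$th summand, and they lie in $[n,\infty)$. By (T2) they produce a vector of norm at most $2\n{x^{(n)}}$. Each summand meets at most two of the intervals which do not lie within a single summand. Now (T3) gives \eqref{lower} with $\kappa=4\kappa_p$.
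\end{proof}

Let $X$ be of class $\mathcal{C}_m$. Call a finitely supported sequence $w\geq0$ \emph{contractive} if $\n{wh}_{\ell_r}\leq\n{h}$ for every $h\in X$; in particular, $w_l\leq1$ for all $l$. By $r$-convexity, $a\mapsto\n{|a|^{1/r}}^r$ is a lattice norm on $c_{00}$. The Hahn--Banach theorem therefore provides, for each finitely supported $x\in X$, a contractive $w$ with $\n{wx}_{\ell_r}=\n{x}$.

We first treat a single scale inside a single ball. As in Aharoni's embedding \cite{Ah}, the coordinates of our map are bump functions.

\begin{proposition}\label{threshold}
Let $X$ be of class $\mathcal{C}_m$, let $\nu\in\N$, $R=2^\nu$ and $L=2^{m+1}(m+2)$. Let $D_\nu$ be the set of finitely supported $x\in X$ with $\n{x}\leq R$ and $x_l\in2^{-l-\nu}\Z$ for all $l$. There is a map $f_\nu\colon D_\nu\to Y_{m,\nu}$ such that for all $x,x'\in D_\nu$:
\begin{enumerate}[{\rm (i)}]
\item $N(f_\nu(x))\leq1+\kappa$;
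\item $N(f_\nu(x)-f_\nu(x'))\leq L\n{x-x'}+\kappa/R$;
\item $N(f_\nu(x)-f_\nu(x'))\geq1$ whenever $\n{x-x'}\geq5$.
\end{enumerate}
\end{proposition}
\begin{proof}
We keep the notation of Section~\ref{S:trees}. For a node $t=(z,w)$ of length $i$, consider the seminorm on $X$ given by
$$
d_t(h)=\max\Bigl\{\n{P_{[1,i]}h},\ \max_{1\leq j\leq i}\frac{\n{wP_{[j,i]}h}_{\ell_r}}{\sz{t}_{[j,i]}}\Bigr\}.
$$
Define $f=f_\nu$ by
$$
f(x)(t)=\max\{0,\,1-2Kd_t(x-z)\}\quad\mbox{if }w\mbox{ is contractive},
$$
and $f(x)(t)=0$ otherwise. If $f(x)(t)\neq0$, then
\begin{equation}\label{match}
\n{wP_{[j,i]}(x-z)}_{\ell_r}<\frac{1}{2K}\sz{t}_{[j,i]}\quad\mbox{for all }j\leq i=|t|.
\end{equation}
The case $j=i$ shows that $x_i\neq0$. Hence $f(x)\in c_{00}(\cN)$, and clearly $\rho(f(x))\leq1$.

We first show that
\begin{equation}\label{lip}
\rho(f(x)-f(x'))\leq L\n{h},\quad\mbox{where }h=x-x'.
\end{equation}
Fix a node $t=(z,w)$ and an interval $I$. Only those initial segments of $t$ whose second component is contractive contribute to $\sigma_{t,I}(f(x)-f(x'))$. Passing to the longest such node does not increase $\sz{t}_I$, so we may assume that $w$ is contractive. Let $\mu$ be the measure on $\N$ with $\mu(\{l\})=|w_lz_l|^r$. For $l$ in its support put
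$$
M_l=\max_{j\leq l}\frac{\n{wP_{[j,l]}h}_{\ell_r}}{\mu([j,l])^{1/r}}.
$$
We use the usual covering argument for the one-sided maximal function. Given $\lambda>0$, take the largest $l$ with $M_l>\lambda$ and a window $[j,l]$ witnessing this. Then take the largest such index below $j$, and continue. We obtain disjoint windows $W$ which cover $\{l\colon M_l>\lambda\}$ and satisfy $\mu(W)<\lambda^{-r}\n{wP_Wh}_{\ell_r}^r$. Therefore $\mu(\{l\colon M_l>\lambda\})\leq\lambda^{-r}\n{h}^r$. With $u=\sz{t}_I$, it follows that
$$
\int_IM_l\,\mathrm{d}\mu(l)\leq\int_0^\infty\min\{u^r,\lambda^{-r}\n{h}^r\}\,\mathrm{d}\lambda=(m+1)u^{r-1}\n{h}.
$$
Since $|f(x)(t|_l)-f(x')(t|_l)|\leq2K(\n{h}+M_l)$, we conclude that
$$
\sigma_{t,I}(f(x)-f(x'))\leq2K\bigl(u^r+(m+1)u^{r-1}\bigr)\n{h}\leq L\psi(u)\n{h},
$$
which is \eqref{lip}.

Next, we show that for every $q\geq0$ and every finite interval $A$,
\begin{equation}\label{aux}
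\rho_{q,A}(f(x))\leq2(q+1)\n{P_Ax}.
\end{equation}
Let $q\geq1$ and suppose that $f(x)(t)\neq0$ for some $t=(z,w)\in\cN_q(A)$. Then \eqref{match} with $j=\min A$ gives $\n{wP_A(x-z)}_{\ell_r}\leq\frac12\sz{t}_A$. Hence
$$
\n{P_Ax}\geq\n{wP_Ax}_{\ell_r}\geq\tfrac12\sz{t}_A\geq\frac{1}{2q},
$$
and \eqref{aux} follows because $\rho(f(x))\leq1$. For $q=0$, fix $t$ and $I$ such that $\sigma_{t,I}(\one_{\cN_0(A)}f(x))\neq0$. Let $J\subset I\cap A$ be the smallest interval containing the indices of all nonzero terms of this sum. Applying \eqref{match} to the node $t|_{\max J}$ with $j=\min J$, we get $\sz{t}_J\leq2\n{P_Jx}$. Thus the sum is at most $\sz{t}_J^r\leq2\n{P_Ax}\psi(\sz{t}_I)$, as required.

By \eqref{lower} and \eqref{aux}, we have $N_q(f(x))\leq2(q+1)\kappa R$. The choice of the weights $\eta_q$ now gives
$$
\sum_{q=0}^\infty\eta_qN_q(f(x))\leq\frac{\kappa}{2R}.
$$
Together with \eqref{lip}, this proves (i) and (ii).

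Finally, let $\n{x-x'}\geq5$. Let $a$ be the largest integer such that one of the vectors $P_{[a,\infty)}x$, $P_{[a,\infty)}x'$ has norm at least $2$. By symmetry we may assume that the first one does. Since $\n{P_{(a,\infty)}(x-x')}<4$, we have
\begin{equation}\label{far}
\n{P_{[1,l]}(x-x')}>1\quad\mbox{for all }l\geq a.
\end{equation}
Take a contractive sequence which norms $P_{[a,\infty)}x$, and round its $l$th term down to $G_l$ for each $l$. The resulting sequence $w$ is contractive, and
$$
\n{wP_{[a,\infty)}x}_{\ell_r}\geq2-\sum_l2^{-l}R^{-1}|x_l|\geq1.
$$
Let $b$ be the last index with $w_bx_b\neq0$, and put $t=(x_l,w_l)_{l=1}^b$ and $I=[a,b]$. At every node $t|_l$ with $l\in I$, the function $f(x)$ equals $1$, while $f(x')$ vanishes by \eqref{far}. Since $\sz{t}_I\geq1$, we get
$$
\sigma_{t,I}(f(x)-f(x'))=\sz{t}_I^r=\psi(\sz{t}_I).
$$
Hence $\rho(f(x)-f(x'))\geq1$, which proves (iii).
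\end{proof}

It remains to combine the scales and the balls. We glue along annuli, a device which goes back to \cite{Ribe2} (see also \cite{BL}).

\begin{proof}[Proof of Theorem~\ref{main}]
By (T1) and Proposition~\ref{reflexive}, the space $\YY$ is reflexive and has a $1$-unconditional basis. Let $\by$ be an array in $\YY$ with weakly null rows, and let $p$ be allowed for $\by$. The estimate from Proposition~\ref{reflexive} passes to maxima of finitely many seminorms, and it is trivial for the summand $\R$. Thus Lemma~\ref{sums} yields
$$
\n{\cdot}_\YY[\by]\leq22\kappa_p^3\,\n{\cdot}_\YY[\by]_p.
$$
For $p<\infty$ this is (ii). For $p=\infty$ it says that every spreading model $(e_j)$ satisfies $\n{\sum_{j=1}^ke_j}\leq22$ for all $k$. A spreading model of $\YY$ is also generated by a disjointly supported sequence, so it is $1$-unconditional, and (i) follows.

For (iii), Lemma~\ref{examples} allows us to assume that $X$ is of class $\mathcal{C}_m$. Let $D$ be the set of finitely supported $x\in X$ with $x_l\in2^{-l}\Z$ for all $l$. Every point of $X$ lies within distance $1$ of $D$, so it suffices to embed $D$. If $x\in D$ and $\n{x}\leq2^\nu$, then $2^{-i}x\in D_\nu$ for $0\leq i\leq\nu$, and we may put
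$$
F_\nu(x)=\bigl(2^if_\nu(2^{-i}x)\bigr)_{i=0}^\nu\in\ell_\infty^{\nu+1}(Y_{m,\nu}).
$$
By Proposition~\ref{threshold}, for two such points $x,x'$ we have
\begin{equation}\label{Fupper}
\n{F_\nu(x)}\leq(1+\kappa)2^\nu\quad\mbox{and}\quad\n{F_\nu(x)-F_\nu(x')}\leq L\n{x-x'}+\kappa.
\end{equation}
If $\n{x-x'}\geq5$, there is $0\leq i\leq\nu$ with $5\cdot2^i\leq\n{x-x'}<10\cdot2^i$, and the $i$th coordinate gives
\begin{equation}\label{Flower}
\n{F_\nu(x)-F_\nu(x')}\geq\tfrac1{10}\n{x-x'}.
\end{equation}

Let $\chi_\nu\colon[0,\infty)\to[0,1]$ be a $2^{4-\nu}$-Lipschitz function which equals $1$ on $[2^{\nu-3},2^{\nu-1}]$ and vanishes outside $(2^{\nu-4},2^\nu)$. Define $F\colon D\to\YY$ as follows. Its real coordinate is $\n{x}$. Its coordinate $(m,\nu)$ is $\chi_\nu(\n{x})F_\nu(x)$, understood as $0$ when $\n{x}>2^\nu$. The coordinates $(m',\nu)$ with $m'\neq m$ are zero.

Let $x,x'\in D$ and $\n{x'}\leq\n{x}$. At most eight values of $\nu$ contribute to $F(x)-F(x')$. For each of them $\n{x'}<2^\nu$, and the corresponding coordinate equals
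$$
\bigl(\chi_\nu(\n{x})-\chi_\nu(\n{x'})\bigr)F_\nu(x')+\chi_\nu(\n{x})\bigl(F_\nu(x)-F_\nu(x')\bigr),
$$
where the last term is omitted if $\n{x}>2^\nu$. So \eqref{Fupper} gives
$$
\n{F(x)-F(x')}\leq\bigl(1+8L+128(1+\kappa)\bigr)\n{x-x'}+8\kappa.
$$
Now suppose that $\n{x-x'}\geq5$. If $\n{x'}\leq\frac12\n{x}$, then the real coordinates differ by at least $\frac13\n{x-x'}$. Otherwise, choose $\nu\in\N$ with $2^{\nu-2}<\n{x}\leq2^{\nu-1}$. Then $\chi_\nu(\n{x})=\chi_\nu(\n{x'})=1$ and \eqref{Flower} applies. In both cases $\n{F(x)-F(x')}\geq\frac1{10}\n{x-x'}$. Hence $F$ is a coarse Lipschitz embedding.
\end{proof}

\begin{rem}\label{optimal}
Theorem~\ref{main} is sharp in two respects. First, a separable reflexive space whose asymptotic models are all equivalent to the basis of $c_0$ is asymptotic-$c_0$ by \cite{FOSZ}, and $\ell_2$ does not coarsely embed into such a space by \cite{BLMS1}. So (ii) cannot hold for $p=\infty$. Second, the embeddings cannot be bi-Lipschitz when the domain is infinite-dimensional. Indeed, a separable space which bi-Lipschitz embeds into a reflexive space embeds into it linearly, by differentiation (see \cite[Chapter~7]{BeL}).
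\end{rem}

\begin{rem}
Since $\YY$ contains a coarse Lipschitz copy of $\ell_r$ for every $1<r<\infty$, Theorem~\ref{second} shows that it has no nontrivial asymptotic type. By \cite{CDK}, $\ell_1$ is then asymptotically finitely representable in $\YY$. Thus the embedded spaces do leave a trace on the trees of $\YY$, although its spreading models do not detect them.
\end{rem}

\begin{rem}
Our methods leave three questions open. We do not know whether unconditionality can be dropped from Theorem~\ref{main}(iii), whether the $p$-Banach--Saks property of reflexive spaces is preserved by uniform homeomorphisms, or whether the exponent $p/(2p-1)$ in Corollary~\ref{transfer}(i) can be replaced by $1/p$.
\end{rem}

\end{document}
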